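\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Johnson--Zheng theorem]
{A short proof of the Johnson--Zheng characterization of subspaces and
quotients of reflexive spaces with unconditional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Johnson and Zheng that, for
separable reflexive Banach spaces, the unconditional tree property is
equivalent to embeddability into a reflexive space with an unconditional
basis and is inherited by duals and quotients. The embedding is read off
from a sequence of finite weakly open covers of the unit ball. No
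coordinate system in the given space or in a superspace is used to
construct it.
\end{abstract}

\maketitle

\section{Introduction}

A subspace of a space with an unconditional basis need not have a basis,
but it keeps a trace of unconditionality: every normalized weakly null tree
in it has an unconditional branch. This is the unconditional tree property
(UTP). Settling problems from the 1970's, Johnson and Zheng \cite{JZ1}
proved two facts about a separable reflexive space $X$ with the UTP.
\begin{itemize}
\item[(a)] Some reflexive space with an unconditional basis contains an
isomorphic copy of $X$.
\item[(b)] The UTP is inherited by $X^*$ and by all quotients of $X$.
\end{itemize}
In this paper we derive (a) and (b), together with the full list of
equivalences in \cite{JZ1}, from one compactness argument.

The earlier proofs work with coordinates. The one in \cite{JZ1} first treats
quotients, by combining Zippin's embedding theorem \cite{Z}, the blocking
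lemma of Johnson and Zippin, Johnson's method of ``killing the overlap''
\cite{J}, and the passage from trees to skipped blockings due to Odell and
Schlumprecht (see \cite{OS1,OS2}). It then uses a construction of Johnson
and Rosenthal \cite{JR} to reach an unconditional finite dimensional
decomposition (FDD), and \cite[Theorem 1.g.5]{LT} to reach a basis. Later,
Johnson and Zheng \cite{JZ2} and Schlumprecht \cite{S} gave more direct
proofs, in which Markushevich bases replace Zippin's theorem. These also
cover nonreflexive spaces, and \cite{S} controls the Szlenk index. They are
the closest to the present proof. In particular, the plan of splitting the
elements of a dual ball into unconditional sums, and using the splittings to
norm a superspace, is found in \cite[Section 3]{S}, which follows the lines
of \cite{JZ2}. To carry it out, \cite{S} needs a blocking lemma for
Markushevich bases, Johnson's argument, a version of the Odell--Schlumprecht
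theory for Markushevich decompositions, and a passage from FDDs to bases.
An almost isometric counterpart of (a), whose proof again starts from
Zippin's theorem, is due to Cowell and Kalton \cite{CK}.

Here the splittings come from repeatedly taking finite subcovers of the unit
ball (Theorem~\ref{main}). To our knowledge this step is new. It removes all
blocking arguments and gives a basis at once. The other ingredients are
known. Lemma~\ref{game} is the usual determinacy argument for closed games
\cite{GS}, applied to an asymptotic game as in \cite{OS1,OS2}. The norm we
put on a tree is, for the binary tree, the one dual to the norm of
Rosenthal's stopping time space; see Bang and Odell \cite{BO} and the
account in \cite{LP}. As in \cite{JZ1}, the superspace is made reflexive by
a result of Figiel, Johnson and Tzafriri \cite{FJT}, and we include a proof
of it. Apart from textbook facts, the only result used without proof is the
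interpolation lemma of Davis, Figiel, Johnson and Pe\l czy\'nski
\cite{DFJP}, and it enters only in that last step.

Unexplained notation follows \cite{LT}. The scalars may be real or complex.

\section{Main results}

A sequence $(x_i)$ is $C$-unconditional if
$\|\sum\theta_ia_ix_i\|\le C\|\sum a_ix_i\|$ for all finitely supported
scalar sequences $(a_i)$ and all scalars $\theta_i$ with $|\theta_i|\le1$.

\begin{definition}
A \emph{normalized weakly null tree} in $X$ is a family $(x_A)\subset S_X$,
indexed by the nonempty finite subsets of $\mathbf N$, such that
$x_{A\cup\{n\}}\to0$ weakly as $n\to\infty$ for every finite set $A$, empty
or not. Its \emph{branches} are the sequences
$(x_{\{n_1,\dots,n_i\}})_{i\ge1}$ with $n_1<n_2<\cdots$. If every such tree
has a $C$-unconditional branch, then $X$ has the \emph{$C$-UTP}. The
\emph{UTP} means the $C$-UTP for some $C$.
\end{definition}

The UTP clearly passes to subspaces and to isomorphic spaces.

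\begin{remark}
Two variants of the definition lead to the same results. First, in
\cite{JZ1} every branch starts with a root $x_\emptyset$. This gives a
formally stronger property, but Lemma~\ref{hump}, which is our only means of
verifying the UTP, applies to rooted trees as well.

Second, it is enough to assume that every normalized weakly null tree has an
unconditional branch, with no uniform constant. This is due to Odell,
Schlumprecht and Zs\'ak (see \cite[Section 2]{JZ1}), and it can be seen by
interlacing. Suppose that for each $k$ the tree $(x^k_A)$ has no
$k$-unconditional branch. Partition $\mathbf N$ into infinite sets $L_k$,
and for $n_1<\dots<n_m$ with $m\in L_k$ put
$x_{\{n_1,\dots,n_m\}}=x^k_{\{n_i:\,i\le m,\ i\in L_k\}}$. Every branch of
this tree contains a branch of each $(x^k_A)$ as a subsequence, so it is not
unconditional.
\end{remark}

We first record the well known easy direction.

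\begin{lemma}\label{hump}
A Banach space with an unconditional FDD has the UTP.
\end{lemma}

\begin{proof}
Choose $M$ so that all block sequences of the FDD are $M$-unconditional. The
projections of the FDD have finite rank, so they send weakly null sequences
to norm null ones. In a normalized weakly null tree, rooted or not, we can
therefore choose inductively a branch $(x_i)$ for which there is a
normalized block sequence $(b_i)$ with $\sum\|x_i-b_i\|<1/(2M)$. Since
$\max|a_i|\le M\|\sum a_ib_i\|$, we get
$\|\sum a_i(x_i-b_i)\|\le\frac12\|\sum a_ib_i\|$. Hence $(x_i)$ is
$3M$-unconditional.
\end{proof}

Now let $X$ be an infinite dimensional separable reflexive space with the
$C$-UTP. Take a dense sequence $(f_k)_{k\ge1}$ in $B_{X^*}$ and put
\[
\rho(x)=\sum_{k\ge1}2^{-k}|f_k(x)|.
\]
The norm $\rho$ induces the weak topology on every bounded subset of $X$.

Call a finite sequence $s$ in $S_X$ \emph{good} if every normalized weakly
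null tree in $X$ has a branch $b$ such that the concatenation $(s,b)$ is
$C$-unconditional. The $C$-UTP says that the empty sequence is good. Every
good sequence is $C$-unconditional, because there is at least one normalized
weakly null tree: let $x_A$ be a unit vector on which
$f_1,\dots,f_{\max A}$ vanish.

\begin{lemma}\label{game}
If $s$ is good, then there is $0<\delta\le1$ such that $(s,x)$ is good for
all $x\in S_X$ with $\rho(x)<\delta$.
\end{lemma}

\begin{proof}
Otherwise there is a weakly null sequence $(z_k)$ in $S_X$ such that no
$(s,z_k)$ is good. For each $k$, let $(x^k_A)$ be a tree which witnesses
this. Define a normalized weakly null tree by $x_{\{k\}}=z_k$ and
$x_{\{k\}\cup A}=x^k_A$ for $k<\min A$. Each of its branches has the form
$(z_k,b)$, where $b$ is a branch of $(x^k_A)$, and $(s,z_k,b)$ is not
$C$-unconditional. So $s$ is not good, a contradiction.
\end{proof}

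The next theorem is the heart of the paper, and its idea is the following.
We walk inside $B_X$ by weakly small steps. After each step,
Lemma~\ref{game} gives a weak neighborhood of the current position to any
point of which we may move while keeping the steps unconditional. If every
point of $B_X$ can be reached in $n$ steps, then these neighborhoods cover
$B_X$. By compactness we may discard all but finitely many of the walks and
still reach every point in $n+1$ steps. The walks that we keep form a tree
with finite levels, and we embed $X^*$ by evaluating functionals on the
steps.

\begin{theorem}\label{main}
If a separable reflexive space $X$ has the $C$-UTP, then $X^*$ is
$(3C+2)$-isomorphic to a subspace of a space with a $1$-unconditional basis.
\end{theorem}

\begin{proof}
A finite dimensional space embeds almost isometrically into $c_0$, so we
assume that $X$ is infinite dimensional. Put $K=3C+2$.

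\smallskip
\emph{Walks.} For a finite sequence $t=(u_0,\dots,u_n)$ in $X$, write
$\sigma(t)=\sum u_i$, and call the term $u_i$ \emph{large} if
$\|u_i\|>2^{-i}$. We say that $t$ is a \emph{walk} if $\sigma(t)\in B_X$ and
the large terms, normalized and taken in order, form a good sequence. For
each $y\in B_X$ the one-term sequence $(y)$ is a walk, since it has no large
term.

Let $t=(u_0,\dots,u_n)$ be a walk. The norms of the terms which are not
large add up to at most $2$. So the sum of the large terms has norm at most
$3$, and since these terms are $C$-unconditional,
\begin{equation}\label{signs}
\Big\|\sum_{i=0}^n\theta_iu_i\Big\|\le K
\qquad\text{whenever all }|\theta_i|\le1.
\end{equation}
Let $\delta$ be given by Lemma~\ref{game} for the good sequence of $t$, and
put
\[
U_t=\{y\in B_X:\rho(y-\sigma(t))<2^{-n-1}\delta\}.
\]
This is a relatively weakly open subset of $B_X$ which contains $\sigma(t)$.
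If $y\in U_t$ and $u=y-\sigma(t)$, then $(t,u)$ is a walk with sum $y$.
Indeed, either the new term $u$ is not large, or $\|u\|>2^{-n-1}$ and then
$\rho(u/\|u\|)<\delta$.

\smallskip
\emph{The tree.} We choose finite sets of walks $T_0,T_1,\dots$ such that
\begin{equation}\label{cover}
B_X=\bigcup_{t\in T_n}U_t\qquad\text{for every }n.
\end{equation}
The sets $U_{(y)}$, $y\in B_X$, cover the weakly compact set $B_X$, and we
let $T_0$ index a finite subcover. Given $T_n$, consider the walks
\[
t'=(t,\,y-\sigma(t)),\qquad t\in T_n,\quad y\in U_t.
\]
By \eqref{cover}, every point of $B_X$ is the sum of such a walk $t'$. Hence
the sets $U_{t'}$ cover $B_X$, and we let $T_{n+1}$ index a finite subcover.

Put $T=\bigcup T_n$, and write $s\preceq t$ if $s$ is a nonempty initial
segment of $t$. If $t=(u_0,\dots,u_n)\in T$, then by construction all
$s\preceq t$ belong to $T$, and
\begin{equation}\label{small}
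\rho(u_i)<2^{-i}\qquad(1\le i\le n).
\end{equation}

\smallskip
\emph{The embedding.} The scalar functions $a$ on $T$ for which
\[
\|a\|=\sup_{t\in T}\sum_{s\preceq t}|a(s)|
\]
is finite form a Banach space. Let $Z$ be the closure in it of the finitely
supported functions. Since $T$ is countable, the unit vectors are a
$1$-unconditional basis of $Z$. For $f\in X^*$ define a function $\Phi f$ on
$T$ by
\[
(\Phi f)(u_0,\dots,u_n)=f(u_n).
\]
The map $\Phi$ is linear. We show that $\|f\|\le\|\Phi f\|\le K\|f\|$ and
that $\Phi f\in Z$.

Given $y\in B_X$, use \eqref{cover} to pick $t_n\in T_n$ with
$y\in U_{t_n}$. Then $\sigma(t_n)\to y$ weakly, and
$|f(\sigma(t_n))|\le\|\Phi f\|$ by the triangle inequality. Thus
$\|f\|\le\|\Phi f\|$.

Given $(u_0,\dots,u_n)\in T$, pick unimodular $\theta_i$ with
$\theta_if(u_i)=|f(u_i)|$. By \eqref{signs},
$\sum|f(u_i)|=f(\sum\theta_iu_i)\le K\|f\|$. Thus $\|\Phi f\|\le K\|f\|$.

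Similarly, for $m\ge0$ we have $\sum_{i>m}|f(u_i)|=f(v)$, where
$v=\sum_{i>m}\theta_iu_i$ satisfies $\|v\|\le K$ by \eqref{signs} and
$\rho(v)\le2^{-m}$ by \eqref{small}. So the part of $\Phi f$ outside the
finite set $T_0\cup\dots\cup T_m$ has norm at most
\[
\sup\{|f(v)|:\|v\|\le K,\ \rho(v)\le2^{-m}\}.
\]
This tends to $0$ as $m\to\infty$, because $f$ is $\rho$-continuous on
$KB_X$. Hence $\Phi f\in Z$.
\end{proof}

Statement (b) of the introduction follows at once.

\begin{corollary}\label{dual}
Suppose that $X$ is separable, reflexive and has the UTP. Then $X^*$ and all
quotients of $X$ have the UTP.
\end{corollary}

\begin{proof}
The claim about $X^*$ follows from Theorem~\ref{main} and Lemma~\ref{hump}.
If $Y$ is a quotient of $X$, then $Y^*$ embeds into $X^*$ and so has the
UTP. By the first claim, so does $Y^{**}=Y$.
\end{proof}

To make the superspace reflexive we use \cite[Lemma 1]{DFJP}, which says the
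following. Let $W$ be a weakly compact absolutely convex subset of a Banach
space $Z$, and let $\|\cdot\|_n$ be the gauge of $2^nW+2^{-n}B_Z$. Then
\begin{equation}\label{interp}
R=\Big\{z\in Z:\|z\|_R=\Big(\sum_{n\ge1}\|z\|_n^2\Big)^{1/2}<\infty\Big\}
\end{equation}
is a reflexive Banach space, $W\subset B_R$, and the inclusion of $R$ into
$Z$ is bounded.

\begin{lemma}[Figiel, Johnson and Tzafriri \cite{FJT}]\label{reflexive}
Let $Y$ be a reflexive subspace of a space $Z$ with a $1$-unconditional
basis $(e_j)$. Then $Y$ embeds into a reflexive space with a
$1$-unconditional basis.
\end{lemma}

\begin{proof}
Let $\Theta$ be the set of scalar sequences bounded by $1$, with the product
topology. For $\theta\in\Theta$ and $z=\sum z_je_j$, write
$\theta z=\sum\theta_jz_je_j$. Give $B_Y$ its weak topology, which is compact
and metrizable. If $g\in Z^*$, then $Dz=(g(e_j)z_j)_j$ defines a bounded
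operator $D:Z\to\ell_1$, and by Schur's theorem $D$ is continuous from $B_Y$
to the norm topology of $\ell_1$. So $g(\theta y)=\sum\theta_j(Dy)_j$ is a
continuous function on the compact space $\Theta\times B_Y$. It follows that
$\{\theta y:\theta\in\Theta,\ y\in B_Y\}$ is weakly compact. Its closed
convex hull $W$ is absolutely convex, and is weakly compact by Krein's
theorem.

Define $R$ by \eqref{interp}. Since $B_Y\subset B_R$ and the inclusion of
$R$ into $Z$ is bounded, the norms of $R$ and $Z$ are equivalent on $Y$.
Each $\theta\in\Theta$ maps $W$ into $W$ and $B_Z$ into $B_Z$, so it is a
contraction for every $\|\cdot\|_n$ and for $\|\cdot\|_R$. If $z\in R$, then
$\|\sum_{j>m}z_je_j\|_n$ is at most $\|z\|_n$ and tends to $0$ as
$m\to\infty$. By dominated convergence, $\sum z_je_j$ converges to $z$ in
$R$. Hence those $e_j$ which lie in $R$ form a $1$-unconditional basis of
$R$.
\end{proof}

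We now obtain statement (a).

\begin{corollary}\label{embed}
Every separable reflexive space $X$ with the UTP is isomorphic to a subspace
of a reflexive space with an unconditional basis. This applies in particular
to every quotient of a reflexive space with an unconditional FDD.
\end{corollary}

\begin{proof}
By Corollary~\ref{dual}, Theorem~\ref{main} applies to $X^*$. It embeds
$X=X^{**}$ into a space with a $1$-unconditional basis, and
Lemma~\ref{reflexive} gives the first claim. The quotients in the second
claim have the UTP by Lemma~\ref{hump} and Corollary~\ref{dual}.
\end{proof}

The remaining equivalences of \cite{JZ1} are formal consequences. Let
$\mathcal U$ be the class of Banach spaces with an unconditional basis,
$\mathcal U_s$ the class of those with a shrinking unconditional basis, and
$\mathcal U_r$ the class of reflexive members of $\mathcal U$. Every basis of
a reflexive space is shrinking, so
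$\mathcal U_r\subset\mathcal U_s\subset\mathcal U$.

\begin{theorem}[Johnson and Zheng \cite{JZ1}]\label{list}
For a separable reflexive space $X$, the conditions below, read up to
isomorphism, are equivalent.
\begin{itemize}
\item[(a)] The UTP holds in $X$.
\item[(b)] $X$ is a subspace of a member of $\mathcal U$.
\item[(c)] $X$ is a subspace of a member of $\mathcal U_r$.
\item[(d)] $X$ is a quotient of a member of $\mathcal U_s$.
\item[(e)] $X$ is a quotient of a member of $\mathcal U_r$.
\item[(f)] $X$ is a subspace of a quotient of a member of $\mathcal U_r$.
\item[(g)] $X$ is a subspace of a reflexive quotient of a member of
$\mathcal U_s$.
\item[(h)] $X$ is a quotient of a subspace of a member of $\mathcal U_r$.
\item[(i)] $X$ is a quotient of a reflexive subspace of a member of
$\mathcal U_s$.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary~\ref{embed} and Lemma~\ref{hump} give
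(a)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a). If (a) holds, then
$X^*$ satisfies (a) by Corollary~\ref{dual}, hence (c), and duality gives
(e) for $X$. Clearly (e) implies (d). If (d) holds, then $X^*$ satisfies
(b), hence (a), and so $X$ satisfies (a) by Corollary~\ref{dual}. Thus
(a)--(e) are equivalent.

The implications (e)$\Rightarrow$(f)$\Rightarrow$(g) and
(c)$\Rightarrow$(h)$\Rightarrow$(i) are trivial. The reflexive quotient in
(g) and the reflexive subspace in (i) have the UTP by what was just proved.
It passes to their subspaces and, by Corollary~\ref{dual}, to their
quotients. So each of (g) and (i) implies (a).
\end{proof}

\section{Example}

A familiar space shows that the compactness of $B_X$ is essential in
Theorem~\ref{main}, and that separability of $X^*$ cannot replace it (compare
the introduction of \cite{CK}). Let $J$ be James' space, consisting of the
null sequences $x$ for which
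\[
\|x\|=\sup_{p_0<\dots<p_n}
\Big(\sum_{i=1}^n|x(p_i)-x(p_{i-1})|^2\Big)^{1/2}
\]
is finite. Normalized block sequences of the unit vectors, with a gap
between any two consecutive blocks, are uniformly equivalent to the unit
vector basis of $\ell_2$. The blocks in the proof of Lemma~\ref{hump} can be
chosen with such gaps, so $J$ has the UTP. Since $J^*$ is separable,
Lemma~\ref{game} and the discussion of walks remain valid in $J$. Only the
choice of finite subcovers is unavailable.

The conclusion of Theorem~\ref{main} does fail for $J$. The space $J^*$ is
not reflexive and has a separable second dual, so it contains neither $c_0$
nor $\ell_1$. But a nonreflexive subspace of a space with an unconditional
basis contains one of these two spaces, by a theorem of Bessaga and
Pe\l czy\'nski (see \cite[Section 1.c]{LT}).

\begin{remark}
Weak$^*$ compactness serves as well as weak compactness. Let $E$ be
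separable, and suppose that every normalized weak$^*$ null tree in $X=E^*$
has a $C$-unconditional branch. Define $\rho$ using a dense sequence $(f_k)$
in $B_E$, read ``weak$^*$'' for ``weak'' in the definition of good sequences
and in the proofs of Lemma~\ref{game} and Theorem~\ref{main}, and let $f$
range over $E$. The same argument shows that $E$ is $(3C+2)$-isomorphic to a
subspace of a space with a $1$-unconditional basis. The embedding theorem of
\cite{JZ2} provides a shrinking unconditional basis in this setting; we do
not reprove that refinement.
\end{remark}

\end{document}
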